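\documentclass[a4paper,pra,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Universal criterion for topologically enforced Floquet dynamic quantum phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floquet dynamic quantum phase transitions have been linked to topology in particular two-band chains, mostly through exact solutions or high-frequency expansions. We determine exactly which Floquet phases of noninteracting fermions make these transitions unavoidable, at arbitrary driving frequency, in every dimension, and in all ten symmetry classes. A phase enforces the transition if and only if its micromotion cannot be deformed into one that leaves the filled and empty bands uncoupled. Evaluating this condition, we obtain a periodic table that differs from that of anomalous Floquet phases, as well as a divisibility rule for two-dimensional systems with a fixed number of bands. In one dimension, we prove for analytic drives that protected edge modes in the $\pi$ gap make the rate function nonanalytic in every period, whatever the number of bands. Finally, for the periodically driven Raman lattice, we extend the known high-frequency condition to all frequencies and amplitudes, and show that the number of critical momenta grows at least as the inverse frequency under slow driving.
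\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators can follow the evolution of a Bloch band in both momentum and time~\cite{Flaschner}, which raises the question of what band topology implies for dynamics. A prominent example is the dynamic quantum phase transition (DQPT), where the Loschmidt amplitude vanishes at a critical time~\cite{Heyl}. For sudden quenches, a change of band topology guarantees DQPTs in several classes of two-band models~\cite{Vajna}. This has been traced to protected zeros in the overlap between topologically distinct Bloch states~\cite{Huang,GuSun,Paiva}.

DQPTs also arise without a quench, in the micromotion of a Floquet state. Yang \textit{et al.} discovered such Floquet DQPTs in a solvable spin chain, where they coincide with a Floquet topological phase~\cite{Yang}. Related solvable chains are studied in Refs.~\cite{Zamani,Naji}. In periodically quenched chiral chains, Zhou and Du observed more transitions for larger topological invariants~\cite{ZhouDu}, and Nie \textit{et al.} recently gave necessary and sufficient conditions for a two-step flux protocol~\cite{Nie}. For a driven Raman lattice, Cai and Yi showed that a topological Floquet Hamiltonian is sufficient, but not necessary, for Floquet DQPTs in the high-frequency limit~\cite{CaiYi}. Their argument relies on fixed points of the micromotion, which are lost at lower frequencies, and they asked whether a universal criterion exists. All these results concern two-band chains. Nor do the overlap theorems for static bands settle the general case, since a Floquet state keeps its Chern numbers, for instance, throughout the period.

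In this work, we give a necessary and sufficient condition for a Floquet phase to enforce DQPTs, meaning that every drive in the phase has one. Every other phase contains drives both with and without DQPTs, so no topological invariant can decide more. We evaluate the condition in all dimensions and symmetry classes, building on the classification of Floquet phases~\cite{Rudner,RoyHarper,Yao}. We find that a topological Floquet Hamiltonian is in general not sufficient, and that some anomalous invariants enforce DQPTs while others do not. In one dimension, we further prove that the enforced zeros always produce a singular rate function.

The paper is organized as follows. Section II defines the setting. In Sec.~III, we derive the criterion and the periodic table. We study the critical momenta and the rate function in one dimension in Sec.~IV, and apply the results to the Raman lattice in Sec.~V. We summarize in Sec.~VI.

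\section{Model}

We consider noninteracting fermions with an $N$-band Bloch Hamiltonian $H(k,t)$, continuous in the quasimomentum $k\in\mathbb{T}^d$ ($d\geq1$), and piecewise continuous in time with period $T=2\pi/\omega$. We set $\hbar=1$. The drive may have time-reversal, particle-hole, or chiral symmetry~\cite{RoyHarper},
\begin{align}
\Theta H(k,t)\Theta^{-1}&=H(-k,-t),\nonumber\\
\Xi H(k,t)\Xi^{-1}&=-H(-k,t),\\
\Gamma H(k,t)\Gamma&=-H(k,-t).\nonumber
\end{align}
Here $\Theta$ and $\Xi$ are antiunitary and square to $\pm1$, while $\Gamma$ is unitary with $\Gamma^2=1$. When all three are present, we choose $\Theta$ and $\Xi$ to commute. Then $\Gamma=\Theta\Xi$ commutes with $\Xi$ in classes BDI and CII, and $\Gamma=i\Theta\Xi$ anticommutes with $\Xi$ in classes DIII and CI.

Let $U(k,t)$ be the evolution operator from time $0$. We assume that the $\pi$ gap is open, so that $U(k,T)=e^{-iH_{\rm eff}(k)T}$ with the spectrum of $H_{\rm eff}$ inside $(-\omega/2,\omega/2)$. The micromotion operator $V(k,t)=U(k,t)e^{iH_{\rm eff}(k)t}$ is $T$-periodic, equals $1$ at $t=0$, and satisfies
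\begin{align}
\Theta V(k,t)\Theta^{-1}&=V(-k,-t),\nonumber\\
\Xi V(k,t)\Xi^{-1}&=V(-k,t),\label{eq:sym}\\
\Gamma V(k,t)\Gamma&=V(k,-t).\nonumber
\end{align}
We call any continuous unitary family with these properties a loop. The homotopy class of $V$ is the $\pi$-gap invariant~\cite{Rudner,RoyHarper,Yao}.

The initial state fills some, but not all, of the Floquet bands. It is given by a continuous projector $P(k)$ that commutes with $H_{\rm eff}$, such that $Q=1-2P$ transforms like $H_{\rm eff}$ under the symmetries. The standard choice, when the gap at zero is also open, is to fill the negative quasienergies. Up to a phase, the Loschmidt amplitude in the sector $k$ is
\begin{align}
G(k,t)=\det M(k,t),\qquad M=1-P+PVP,
\end{align}
and the rate function is
\begin{align}
g(t)=-\int\frac{d^dk}{(2\pi)^d}\ln|G(k,t)|^2,
\end{align}
with an extra factor $1/2$ for superconductors. As in Refs.~\cite{Yang,CaiYi}, a Floquet DQPT occurs when $G$ vanishes at some real $k$ and $t$.

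A Floquet phase is a homotopy class of pairs $(P,V)$. We speak of a stable phase when we also allow the addition of trivial bands, which have $V=1$ and constant $P$. Every smooth pair comes from a drive, namely $U=Ve^{-i\omega Qt/4}$. It is enough to construct continuous pairs, because each has arbitrarily close real-analytic neighbors, and $G\neq0$ is an open condition. To obtain such a neighbor, convolve $V$ and $Q$ with a narrow Gaussian, take the unitary factors of their polar decompositions, and multiply $V$ on the right by $V(k,0)^{-1}$.

No phase forbids DQPTs. Indeed, take $k_*\neq-k_*$, and choose a Hermitian $B$ such that $V(k_*,T/4)e^{iB}$ maps a filled state to an empty one. Replace $V$ by $Ve^{i\chi B}$, where $\chi(k,t)$ is a narrow bump of unit height at $(k_*,T/4)$, and copy this change to the image points under Eq.~(\ref{eq:sym}). The new drive has a DQPT, and scaling $\chi$ to zero shows that it lies in the same phase. The question is therefore which phases enforce DQPTs.

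\section{Criterion at arbitrary driving frequency}

\subsection{Removing the interband micromotion}

For $0\leq\lambda\leq1$, consider
\begin{align}
V_\lambda=\frac{1+\lambda}{2}\,V+\frac{1-\lambda}{2}\,QVQ .
\end{align}
This operation multiplies the blocks of $V$ that couple filled and empty bands by $\lambda$. Each symmetry maps $Q$ to $\pm Q$, so $V_\lambda$ obeys Eq.~(\ref{eq:sym}), and $V_\lambda(k,0)=1$.

For $\lambda>0$, $V_\lambda$ is a sum of two unitaries with unequal weights, and is thus invertible. For $\lambda=0$, it is block diagonal. By Jacobi's identity for the minors of a unitary matrix, the filled and empty blocks have determinants
\begin{align}
G\quad\text{and}\quad \overline{G}\,\det V .\label{eq:jacobi}
\end{align}
Hence, if there is no DQPT, $V_\lambda$ is invertible for all $\lambda$. Its unitary polar factor then deforms $V$ into a loop that commutes with $P$. Conversely, $[V,P]=0$ gives $|G|=1$. We arrive at the general criterion.

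\textit{Result 1. A phase, stable or at fixed $N$, enforces Floquet DQPTs if and only if it contains no pair with $[V(k,t),P(k)]=0$ for all $k$ and $t$.}

In the rest of this section, we express this condition through topological invariants.

\subsection{Isolated bands without symmetry}

We begin with class A at fixed $N$, and keep all Floquet bands $P_1,\dots,P_N$ isolated. Filling the lowest $n$ bands gives an amplitude $G_n$, which is the $n$th leading principal minor of $V$ in the Floquet basis.

Suppose that no $G_n$ vanishes. Gaussian elimination gives $V=L\Delta R$, where $\Delta$ is diagonal, and $L$ and $R$ are lower and upper triangular with unit diagonal. The factors are unique, and hence continuous in $k$ and $t$. Scaling $L-1$ and $R-1$ to zero and taking the polar factor, we deform $V$ into $\sum_ne^{i\varphi_n(k,t)}P_n(k)$. Here $\varphi_n(k,0)=0$ and $\varphi_n(k,T)=2\pi m_n$, with integers $m_n$. Linear interpolation of the phases then gives
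\begin{align}
V\simeq\sum_ne^{im_n\omega t}P_n(k).\label{eq:static}
\end{align}
This is the micromotion of the time-independent Hamiltonian $H_{\rm eff}-\omega\sum_nm_nP_n$. Conversely, a time-independent Hamiltonian has $|G_n|=1$.

For $d=2$, loops are classified by two integers, because $\pi_1$, $\pi_2$, $\pi_3$ of $U(N)$ are $\Z$, $0$, $\Z$. These are the winding $w$ of $\det V$ in time, and the winding number $W$ that counts chiral edge modes in the $\pi$ gap. Both are additive under products, and $W$ of $e^{i\omega tP_n}$ is the Chern number $C_n$~\cite{Rudner}. The loop (\ref{eq:static}) therefore has $w=\sum_nm_n$ and $W=\sum_nm_nC_n$. Eliminating $m_1$, we obtain the following.

\textit{Result 2. A class-A phase with $N$ isolated bands contains a drive free of DQPTs at all fillings if and only if it contains a time-independent Hamiltonian. For $d=2$, this holds if and only if}
\begin{align}
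W-wC_1\in\gcd(C_2-C_1,\dots,C_N-C_1)\,\Z .
\end{align}

A traceless two-band Hamiltonian has $w=0$ and $C_2=-C_1$, so DQPTs are enforced exactly when $W\notin2C_1\Z$. This includes the anomalous phase with $C_1=0$ and $W=1$ that has been realized with cold atoms~\cite{Wintersperger}. By contrast, a phase with $C_1=1$ and $W=2$ does not enforce DQPTs, despite its edge modes in the $\pi$ gap.

\subsection{Classes with chiral symmetry}

With chiral symmetry, $V$ is fixed by its values for $0\leq t\leq T/2$, and $V(k,T/2)$ commutes with $\Gamma$. On the eigenspaces $\mathcal{H}_\pm$ of $\Gamma$, we write
\begin{align}
V(k,T/2)=a(k)\oplus b(k).\label{eq:ab}
\end{align}
The Hermitian involution $\Gamma_V=V\Gamma V^\dagger$ thus traces a closed path over half a period.

The loop $V$ is contractible if and only if this closed path is contractible among involutions that transform like $\Gamma$ under $\Xi$. To see this, let $\mathcal{G}$ be the group of $\Xi$-symmetric unitary families $u(k)$, with no constraint in class AIII, and let $\mathcal{K}$ be the subgroup commuting with $\Gamma$. Loops are paths in $\mathcal{G}$ from $1$ to $\mathcal{K}$. The map $u\mapsto u\Gamma u^\dagger$ is a fiber bundle with fiber $\mathcal{K}$, since the polar factor of $1+\Gamma'\Gamma$ conjugates $\Gamma$ into any nearby $\Gamma'$. Hence $\pi_1(\mathcal{G},\mathcal{K})$ is the fundamental group of the base, as claimed.

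Now suppose that $[V,P]=0$. Since $Q$ anticommutes with $\Gamma$, it also anticommutes with $\Gamma_V$. We can then use a rotation familiar from the proof of Bott periodicity~\cite{Milnor},
\begin{align}
\Gamma_V(k,t)\cos\theta+Q(k)\sin\theta,\qquad0\leq\theta\leq\pi/2 .\label{eq:rot}
\end{align}
This is a family of closed paths of involutions, and the last one is constant in time. In classes DIII and CI, both $\Gamma_V$ and $Q$ are odd under $\Xi$, so the rotation respects the symmetry. It follows that $V$ is contractible in classes AIII, DIII, and CI. Conversely, a contractible $V$ deforms to $1$, which commutes with $P$. In these three classes, DQPTs are therefore enforced exactly when $V$ is not contractible, both stably and at fixed $N$.

In classes BDI and CII, the rotation (\ref{eq:rot}) breaks $\Xi$. It still shows that $a(k)$ is homotopic to $1$ through complex unitaries. Thus $a$ is trivial in $K^{-1}(\mathbb{T}^d)$, which means that its winding numbers on all odd-dimensional coordinate subtori vanish.

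We now show that, stably, there is no other obstruction. Let these winding numbers vanish. After adding trivial bands, there is a path $v(k,t)$ of unitaries on $\mathcal{H}_+$ from $v(k,0)=1$ to $v(k,T/2)=a(k)$. The rule $v(k,-t)=\Xi v(-k,t)\Xi^{-1}$ extends it to a periodic family, because $a$ is $\Xi$ symmetric. With the isometry $\Psi=\sqrt2P|_{\mathcal{H}_+}$ onto the filled bands, define
\begin{align}
V'(k,t)=\Psi v(k,t)\Psi^\dagger+\Gamma\Psi v(k,-t)\Psi^\dagger\Gamma .
\end{align}
Since $\Theta=\Xi$ on $\mathcal{H}_+$ and $\Theta\Psi(k)=\Psi(-k)\Theta$, this loop obeys Eq.~(\ref{eq:sym}). It commutes with $P$, and $V'(k,T/2)$ equals $a$ on $\mathcal{H}_+$.

The restriction of $Y=V'^\dagger V$ to $\mathcal{H}_+$ is then a closed path of isometries over half a period. The complex Stiefel manifold of such isometries is $(d+1)$-connected for large $N$. So is its $\Xi$-invariant part, which is a real or quaternionic Stiefel manifold. The path can therefore be contracted symmetrically. As it determines $\Gamma_Y$, the loop $Y$ is contractible. Hence $V\simeq V'$, and the phase does not enforce DQPTs.

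\subsection{Classes without chiral symmetry}

In classes A, AI, and AII, we may add $N$ filled trivial bands. A real rotation between the two copies deforms $V\oplus1$ into $1\oplus V$, which acts within the filled bands. No stable phase of these classes enforces DQPTs. The obstruction in Result 2 thus depends on keeping the bands isolated and their number fixed.

For classes D and C, let $v$ be a loop without symmetry, and write $v^\Xi(k,t)=\Xi v(-k,t)\Xi^{-1}$. Then
\begin{align}
r(v)=v\oplus v^\Xi
\end{align}
is a loop with the particle-hole symmetry $\Xi\otimes\sigma_x$. If $V$ is stably homotopic to some $r(v)$, we let $v$ act on added filled bands and $v^\Xi$ on their empty partners. This gives a drive without DQPTs in the same stable phase.

Conversely, suppose that $[V,P]=0$, and set $v=1-P+PVP$. Then $v-1$ and $v^\Xi-1$ act on orthogonal subspaces and sum to $V-1$. Let $p_\theta$ project onto $(\cos\theta,\sin\theta)\in\mathbb{C}^2$. The loops
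\begin{align}
1+(v-1)\otimes p_\theta+(v^\Xi-1)\otimes p_{\pi/2-\theta}
\end{align}
are unitary and symmetric under $\Xi\otimes\sigma_x$. They connect $r(v)$ at $\theta=0$ to $V\oplus1$ at $\theta=\pi/4$. A stable phase therefore enforces DQPTs exactly when $V$ lies outside the image of $r$.

This image follows from standard results~\cite{RoyHarper,Kitaev,Atiyah,Karoubi}. Stable loops in the real classes form the groups
\begin{align}
KR^{-s}(\mathbb{T}^d)=\bigoplus_{j=0}^d\pi_{s-j}(KO)^{\oplus\binom dj},\label{eq:split}
\end{align}
with $s=0,\dots,7$ for AI, BDI, D, DIII, AII, CII, C, CI. The term $j=d$ is the strong invariant, and the others are weak invariants on $j$-dimensional subtori. The map $r$ is the realification map of $K$ theory. It acts on each summand as $\pi_n(KU)\to\pi_n(KO)$, which is multiplication by $2$ for $n\equiv0$, zero for $n\equiv1$, and onto otherwise (mod $8$). The obstructions are thus the $\Z_2$ invariants at $j\equiv s-1$ and the parities of the integers at $j\equiv s$.

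Complexification also acts summand by summand. It is injective on the integer summands and kills the $\Z_2$ summands. The winding numbers found above for BDI and CII are therefore precisely the integer invariants. Collecting all cases, we obtain the classification.

\textit{Result 3. A stable Floquet phase enforces DQPTs if and only if one of its strong or weak $\pi$-gap invariants is a nonzero boxed entry, or an odd starred entry, of Table~\ref{tab}.}

\begin{table}[t]
\caption{The $\pi$-gap invariants in dimension $j$ (mod $8$)~\cite{RoyHarper}. A boxed invariant enforces Floquet DQPTs whenever it is nonzero, and a starred one exactly when it is odd. Unmarked invariants do not enforce DQPTs in a stable phase.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$j$&1&2&3&4&5&6&7&8\\ \hline
A&0&$\Z$&0&$\Z$&0&$\Z$&0&$\Z$\\
AIII&$\boxed{\Z}$&0&$\boxed{\Z}$&0&$\boxed{\Z}$&0&$\boxed{\Z}$&0\\
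AI&0&0&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$\\
BDI&$\boxed{\Z}$&0&0&0&$\boxed{2\Z}$&0&$\Z_2$&$\Z_2$\\
D&$\boxed{\Z_2}$&$\Z^*$&0&0&0&$2\Z$&0&$\Z_2$\\
DIII&$\boxed{\Z_2}$&$\boxed{\Z_2}$&$\boxed{\Z}$&0&0&0&$\boxed{2\Z}$&0\\
AII&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$2\Z$\\
CII&$\boxed{2\Z}$&0&$\Z_2$&$\Z_2$&$\boxed{\Z}$&0&0&0\\
C&0&$2\Z$&0&$\Z_2$&$\boxed{\Z_2}$&$\Z^*$&0&0\\
CI&0&0&$\boxed{2\Z}$&0&$\boxed{\Z_2}$&$\boxed{\Z_2}$&$\boxed{\Z}$&0
\end{tabular}
\end{ruledtabular}
\end{table}

The sufficient half of Result 3 applies to every drive with any finite number of bands. The topology of $H_{\rm eff}$ does not enter. For example, a static topological insulator has no DQPT, while a chain with a Majorana $\pi$ mode has one even if $H_{\rm eff}$ is trivial.

\section{Floquet dynamic quantum phase transitions in one dimension}

For $d=1$, classes AIII, BDI, CII, D, and DIII have a strong invariant $\nu_\pi$, which counts the protected edge modes in the $\pi$ gap~\cite{Jiang,Asboth,RoyHarper}. All five entries are boxed in Table~\ref{tab}. We now strengthen this statement in two ways.

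\subsection{Critical momenta}

In classes AIII, BDI, and CII, $\nu_\pi$ is the winding number of $\det a$. The winding of $\det b$ is $-\nu_\pi$, since $\det V$ is connected to $1$ through time. The filled subspace $E$ is the graph of a unitary $q:\mathcal{H}_+\to\mathcal{H}_-$, and the empty subspace $E^\perp$ is the graph of $-q$. By Eq.~(\ref{eq:ab}), $V(k,T/2)E$ is the graph of $q_0=bqa^\dagger$.

The amplitude vanishes when $VE$ meets $E^\perp$, that is, when $q^\dagger q_0$ has the eigenvalue $-1$. The winding of $\det(q^\dagger q_0)$ is $-2\nu_\pi$. On the other hand, the sum of the principal eigenphases of $q^\dagger q_0$ can jump only at these critical momenta, by at most $2\pi$ for each eigenvalue $-1$. Hence
\begin{align}
\sum_k\dim\ker M(k,T/2)\geq2|\nu_\pi| .\label{eq:count}
\end{align}
For two bands, there are at least $2|\nu_\pi|$ distinct critical momenta, with equality for $a=b^{-1}=e^{i\nu_\pi k}$. This counting combines the overlap nodes of Ref.~\cite{Huang} with the two symmetric time frames of Ref.~\cite{Asboth}. The same frames were recently used to bound the quantum metric~\cite{Raj}.

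\subsection{Nonanalyticity of the rate function}

A zero of $G$ need not make $g$ singular. For instance, a factor $k-i(t-t_c)^2$ contributes an analytic term. We show that enforced zeros cannot all be of this harmless kind, and that their singularities cannot cancel. We take $H(k,t)$ and $P(k)$ to be real analytic, as they are for isolated bands with finite-range hopping and finitely many harmonics.

Near a real zero $(k_c,t_c)$, with $G(\cdot,t_c)\not\equiv0$, the Weierstrass preparation theorem writes $G$ as a nonvanishing function times irreducible monic polynomials $p(k,t)$ in $k$. For $t$ in a small punctured disk around $t_c$, distinct factors have no common root. The roots of each factor are simple there, and are permuted transitively by analytic continuation~\cite{Chirka}.

Suppose that $g$ is real analytic at all times. We prove in Appendix~\ref{app:graze} that there are then finitely many critical times, and that every factor is \textit{grazing}. By this we mean that its roots stay in a single open half of the complex $k$ plane, the same one for all real $t\neq t_c$ near $t_c$.

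It follows that
\begin{align}
G(k,T/2+is)\neq0\label{eq:noreal}
\end{align}
for all real $k$ and all small real $s\neq0$. Otherwise, some factor $p$ at $t_c=T/2$ has real roots along a sequence $s\to0$. These are also roots of $\overline{p(\bar k,T-\bar t)}$, so the two irreducible polynomials coincide. The roots of $p$ at the real times $t$ and $T-t$ are then complex conjugates, which is impossible for a grazing factor.

With chiral symmetry, the continuation of unitarity, $V(k,\bar t)^\dagger V(k,t)=1$, combines with Eq.~(\ref{eq:sym}) to give
\begin{align}
V^\dagger\Gamma V=\Gamma\quad\text{at }t=T/2+is .\label{eq:pseudo}
\end{align}
The form $\langle x,\Gamma y\rangle$ vanishes on $E$, and hence on $VE$. Thus $VE$ is still the graph of a unitary $q_s$. By continuity, $\det(q^\dagger q_s)$ winds $-2\nu_\pi$ times. If $\nu_\pi\neq0$, the argument for Eq.~(\ref{eq:count}) gives a real zero for every small $s$, in contradiction with Eq.~(\ref{eq:noreal}).

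This settles classes AIII, BDI, and CII. The argument is local in time, so in these classes $g$ is singular at $T/2$ itself whenever $T/2$ is an isolated critical time. We treat classes D and DIII in Appendix~\ref{app:D}. Together with Result 3, this gives the following.

\textit{Result 4. For any real-analytic one-dimensional drive with $\nu_\pi\neq0$, the rate function is nonanalytic at some time in every period. Every other stable one-dimensional phase contains a drive whose rate function is analytic at all times.}

\section{Application to the Raman lattice}

The driven Raman lattice of Ref.~\cite{CaiYi} has $H(k,t)=\bm d(k,\omega t)\cdot\bm\sigma$, with
\begin{align}
d_x&=(2t'_{so}\sin k-t''_{so})\cos\omega t,\nonumber\\
d_y&=2t_{so}\sin k\,\sin\omega t,\\
d_z&=m_z-2t_s\cos k .\nonumber
\end{align}
Here $t_s$ is the hopping rate, $m_z$ is the Zeeman field, and the remaining parameters are Raman couplings. The model has chiral symmetry with $\Gamma=\sigma_y$, and it satisfies $H(k,t+T/2)=\sigma_zH(k,t)\sigma_z$. In terms of $U_h=U(k,T/2)$, these two properties give
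\begin{align}
U(k,T)=\sigma_yU_h^\dagger\sigma_yU_h=(\sigma_zU_h)^2 .
\end{align}
Write $U_h=f_0-i\bm f\cdot\bm\sigma$ with real coefficients. The second equality requires $f_x=0$, so that
\begin{align}
\sigma_zU_h=-if_z+f_0\sigma_z-f_y\sigma_x .
\end{align}
The $\pi$ gap is therefore open exactly when $\rho=(f_0^2+f_y^2)^{1/2}$ never vanishes. The Floquet bands are then given by $Q=\pm(f_0\sigma_z-f_y\sigma_x)/\rho$, which continues analytically through any crossing at zero quasienergy. Since the Floquet states are eigenstates of $\sigma_zU_h$, we have
\begin{align}
|G(k,T/2)|=|\langle\sigma_z\rangle|=|f_0|/\rho .\label{eq:raman}
\end{align}

Let $\nu$ be the winding number of $q$, which is that of the exact Floquet bands. At $T/2$, the filled projector is $\sigma_zP\sigma_z$. Its Bloch vector is reflected in the $x$--$z$ plane and has winding $-\nu$. From $q_0=bqa^\dagger$, the same winding equals $\nu-2\nu_\pi$. Hence $\nu_\pi=\nu$, and Sec.~IV gives the following.

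\textit{Result 5. In the Raman lattice, at any frequency and amplitudes with an open $\pi$ gap, the critical momenta at $T/2$ are exactly the zeros of ${\rm Tr}\,U(k,T/2)$. There are at least $2|\nu|$ of them, and $g$ is nonanalytic if $\nu\neq0$.}

The sufficient condition of Cai and Yi thus holds without the high-frequency expansion and without fixed points. It holds because the half-period symmetry of this model ties the band winding to the $\pi$-gap invariant. As a check, the rotating-wave approximation with the effective field $\bm h$ of Ref.~\cite{CaiYi} gives $f_0=-\sin(|\bm h|T/2)\,h_z/|\bm h|$, which reproduces their condition $h_z(k_c)=0$.

Equation~(\ref{eq:raman}) also covers slow driving. Let $I$ be a closed interval of momenta on which $d_z\neq0$. Let $\Pi_\pm$ be the eigenprojectors of $H(k,0)$, and set $\Phi(k)=\int_0^\pi|\bm d(k,\phi)|d\phi$. By the adiabatic theorem~\cite{Kato}, $U_h$ equals parallel transport times the dynamic phases $e^{\mp i\Phi/\omega}$, up to $O(\omega)$ uniformly on $I$. Parallel transport followed by $\sigma_z$ commutes with $\Pi_\pm$ and has determinant $-1$. It therefore equals $e^{i\gamma}\Pi_+-e^{-i\gamma}\Pi_-$, with $\gamma(k)$ continuous and independent of $\omega$. Taking the trace of $U_h$, we find
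\begin{align}
f_0=\frac{d_z}{|\bm d(k,0)|}\cos\Big[\frac{\Phi(k)}{\omega}-\gamma(k)\Big]+O(\omega).
\end{align}
For small $\omega$, $f_0$ changes sign between successive extrema of the cosine. The number of critical momenta is thus at least
\begin{align}
\frac{\max_I\Phi-\min_I\Phi}{\pi\omega}-O(1).
\end{align}
If $m_zt_s\neq0$, then $\Phi(0)\neq\Phi(\pi)$, so $I$ can be chosen to make the numerator positive. The exact Floquet states then undergo DQPTs at every sufficiently low frequency with an open $\pi$ gap, whatever the value of $\nu$.

\section{Summary}

We have determined which Floquet phases enforce DQPTs, with no restriction on the frequency or the amplitude of the drive. They are the phases in which the coupling between filled and empty bands cannot be removed from the micromotion, and they are listed in Table~\ref{tab}. In one dimension, the enforcing stable phases are exactly those with protected $\pi$ modes, and their rate function is singular for every analytic drive. In higher dimensions, we have established the zeros of the Loschmidt amplitude, which are accessible to momentum-resolved tomography~\cite{Flaschner}, but not a general counterpart of Result 4. Such a counterpart, and extensions to disordered or interacting systems, remain open.

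\appendix

\section{Zeros compatible with an analytic rate function}
\label{app:graze}

The real zero set of $G$ is a compact real-analytic set, so it has finitely many components. The critical times in $(0,T)$ thus form finitely many disjoint closed intervals, some of which may be points. Let $t_c$ be the left end of one of them, and assume that $g$ is finite and analytic at $t_c$. Then $G(\cdot,t_c)\not\equiv0$.

Let $\kappa_j(t)$ be the roots of all Weierstrass factors at $t_c$, repeated with multiplicity. For $k$ near the real axis and $t$ near $t_c$,
\begin{align}
G=G_0(k,t)\prod_j\big(1-e^{i[\kappa_j(t)-k]}\big),\label{eq:factor}
\end{align}
where $G_0$ is analytic and nonzero. By Jensen's formula, the average of $\ln|1-e^{i(\kappa-k)}|^2$ over $k$ is $|{\rm Im}\,\kappa|-{\rm Im}\,\kappa$. Since $\sum_j\kappa_j$ is analytic, so is
\begin{align}
S(t)=\sum_j|{\rm Im}\,\kappa_j(t)|
\end{align}
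for real $t$ near $t_c$. We extend $S$ holomorphically to a disk around $t_c$.

Just before $t_c$, no root is real. With $s_j={\rm sgn}\,{\rm Im}\,\kappa_j$, we have there
\begin{align}
S(t)=\frac1{2i}\sum_js_j\big[\kappa_j(t)-\overline{\kappa_j(\bar t)}\big].
\end{align}
Continue this identity along any path $c$ in the punctured disk that ends at a real time $t$. Denote the continued roots by $\kappa_j^c$, and the mirror path by $\bar c$. Taking the real part gives
\begin{align}
S(t)=\frac12\sum_js_j\,{\rm Im}\,\kappa_j^c(t)+\frac12\sum_js_j\,{\rm Im}\,\kappa_j^{\bar c}(t).
\end{align}
Each sum runs over all roots at time $t$, and is therefore at most $S(t)$. Equality requires $s_j\,{\rm Im}\,\kappa_j^c(t)\geq0$ for every $j$ and every $c$. By transitivity, all roots of a given irreducible factor $p$ lie in one closed half-plane, on both sides of $t_c$. For $t<t_c$, they lie in its interior.

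Suppose that $p$ has real roots at a sequence of real times tending to $t_c$. Then $p$ shares these roots with $\overline{p(\bar k,\bar t)}$, and the two coincide. The roots for $t<t_c$ would then be symmetric under complex conjugation, a contradiction. Thus $t_c$ is an isolated critical time, and every factor is grazing.

\section{Rate function in classes D and DIII}
\label{app:D}

We work in the Majorana basis, where $\Xi$ is complex conjugation. At $k_0=0,\pi$, $V(k_0,t)$ is a loop in $SO(N)$. Its lift to the spin group starts at $1$ and ends at a sign $z(k_0)$, and the class-D invariant is $(-1)^{\nu_\pi}=z(0)z(\pi)$. Let $A_{k_0}(t)$ be the expectation value of this lift in the Fock vacuum defined by $P(k_0)$. It is analytic in $t$, and the Onishi formula~\cite{Onishi} states that
\begin{align}
A_{k_0}(t)^2=G(k_0,t).\label{eq:onishi}
\end{align}
Also, $A_{k_0}(0)=1$ and $A_{k_0}(T)=z(k_0)$.

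Define $\tilde G=G/\sqrt{\det V}$, with the square root continued from $1$ at $t=0$. This root equals $1$ at $k=k_0$, and hence also at $t=T$. Particle-hole symmetry and Eq.~(\ref{eq:jacobi}) give $G(-k,t)=G(k,t)/\det V(k,t)$, so $\tilde G$ is even in $k$.

Let $t$ be a real or complex time at which $G$ has no zero for real $k$. Continue $\sqrt{\tilde G}$ from the value $A_0(t)$ at $k=0$ to $k=\pi$. It ends at $\eta(t)A_\pi(t)$, where $\eta(t)=\pm1$ is locally constant. Since $\tilde G=1$ at $t=0$ and $t=T$, we have
\begin{align}
\eta(0)=1,\qquad\eta(T)=z(0)z(\pi).
\end{align}

Assume now that $g$ is analytic at all times. At a critical time, we call a grazing factor upper or lower according to its half-plane. Evenness in $k$ exchanges the two types, so Eq.~(\ref{eq:factor}) becomes
\begin{align}
\tilde G=G_1(k,t)F(k,t)F(-k,t).
\end{align}
Here $G_1$ is analytic and nonzero, and $F$ is the product of $1-e^{i(\kappa_j-k)}$ over the roots of the upper factors. By Eq.~(\ref{eq:onishi}) and analyticity, $A_{k_0}=\epsilon_{k_0}\sqrt{G_1}\,F(k_0,t)$ with constant signs $\epsilon_{k_0}$.

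Let $m(t)$ count the roots of upper factors that have ${\rm Im}\,\kappa_j(t)<0$. The winding of $F$ around the Brillouin zone is $-m$. The square root of $F(k,t)F(-k,t)$ that starts at $F(0,t)$ therefore ends at $(-1)^mF(\pi,t)$, and
\begin{align}
\eta(t)=\epsilon_0\epsilon_\pi(-1)^{m(t)}.\label{eq:eta}
\end{align}
For real $t$, $m=0$ on both sides of the critical time. Thus $\eta=1$ at all noncritical real times, and $z(0)z(\pi)=1$. This proves Result 4 for class D.

In class DIII, $\Gamma$ is odd under $\Xi$. We can therefore define the sign $\eta_\theta(t)$ in the same way, with $Q$ replaced by $Q_\theta=Q\cos\theta+\Gamma\sin\theta$. At $\theta=\pi/2$ and $t=T/2$, the amplitude is $\det b\neq0$. Hence $\eta_{\pi/2}(T/2)$ is a stable homotopy invariant of $V$, analogous to the fermion-parity pump of Ref.~\cite{TeoKane}. It equals $1$ for $V=1$. It equals $-1$ when $V$ runs through a complete class-D loop with $z(0)z(\pi)=-1$ in the first half period. The stable group (\ref{eq:split}) is $\Z_2$, so $\eta_{\pi/2}(T/2)=(-1)^{\nu_\pi}$.

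For $0<\theta\leq\pi/2$, the relation $\{\Gamma,Q_\theta\}=2\sin\theta$ makes $\langle x,\Gamma x\rangle$ negative on the filled subspace and positive on the empty one. By Eq.~(\ref{eq:pseudo}), $V(k,T/2+is)$ cannot map a filled vector to an empty one, so the amplitude has no zero for real $k$. For $\theta=0$ and small $s\neq0$, the same holds by Eq.~(\ref{eq:noreal}). We can thus turn on $s$ and then lower $\theta$ to zero without changing the sign. With Eq.~(\ref{eq:eta}), this gives
\begin{align}
(-1)^{\nu_\pi}=\eta(T/2+is)=(-1)^{m(T/2+is)},
\end{align}
where $m=0$ if $T/2$ is not critical.

It remains to show that $m$ is even. Time-reversal symmetry continues to
\begin{align}
\Theta M(k,t)\Theta^{-1}=M(-\bar k,T-\bar t).
\end{align}
This reflection preserves the sign of ${\rm Im}\,k$, so it permutes the upper factors. At $t=T/2+is$, it pairs their roots as $\kappa$ and $-\bar\kappa$, except on the lines ${\rm Re}\,k=0,\pi$. On these lines, $M$ commutes with $\Theta$, and $\Theta^2=-1$ implies $\det M\geq0$. Any root there has even multiplicity, and belongs to a single irreducible factor. Hence $m$ is even and $\nu_\pi=0$, which proves Result 4 for class DIII.

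\end{document}
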